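# Short proofs of the impossibility and detection theorems for small-world graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Liang and Rakhlin proved two theorems about the Watts–Strogatz graph with a hidden ring. The first says when the ring cannot be identified. The second says when a likelihood test and a spectral test detect it. We give short, self-contained proofs of both, with explicit error bounds. The impossibility proof computes no divergence and gives a stronger result. The random matrix estimate behind the spectral test is proved from one identity and two applications of Cauchy–Schwarz.

## 1. Results and previous work

### The model

Let $n\ge3$, and let $k=2h$ be even with $2\le k\le n-1$. For $\beta\in[0,1]$ put
$$
\varepsilon=1-\beta,\qquad r=\frac{k}{n-1},\qquad q=\beta r,\qquad p=1-\beta(1-q).
$$
The ring lattice $L$ on $\mathbb Z_n$ joins distinct vertices at cyclic distance at most $h$. It has $nk/2$ edges. Let $S_{n-1}$ be the group of permutations of $\mathbb Z_n$ fixing $0$. Rotations preserve $L$, so every relabelling of $L$ equals $\sigma(L)$ for some $\sigma\in S_{n-1}$.

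We observe a graph $G$ with adjacency matrix $A$.

- Under $P_0$, it is the Erdős–Rényi graph $G(n,r)$.
- Under $P_\sigma$, it is $H\cup G'$. Here $H$ is obtained from $\sigma(L)$ by erasing each edge independently with probability $\beta$, and $G'\sim G(n,q)$ is independent of $H$.

Under $P_\sigma$ the edges are therefore independent, with probability $p$ on $\sigma(L)$ and $q$ elsewhere. This is the model of [CLR]. We will use
$$
p-r=\varepsilon\bigl(1-(1+\beta)r\bigr)\ge(1-2r)\varepsilon,
\qquad p-q=(1-q)\varepsilon\ge(1-r)\varepsilon. \tag{1}
$$

### The theorems

**Theorem A (impossibility).** For all $n,k,\beta$ and every selector $\phi$ mapping graphs to $S_{n-1}\cup\{0\}$,
$$
\frac1{(n-1)!}\sum_{\sigma\in S_{n-1}}P_\sigma(\phi=\sigma)\le\min\left\{\frac12,\ \frac{3}{n\beta^2}\right\}.
$$

Theorem 1 of [CLR] gives asymptotic error at least $1-2\alpha$ when $1-\beta$ is small. Theorem A gives error tending to $1$ whenever $\beta\sqrt n\to\infty$.

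For detection, put
$$
\Lambda=\log n!,\qquad \mu=\frac{rnk}{2},\qquad t=\sqrt{2\mu\Lambda}+\frac\Lambda3,\qquad s=\sqrt{k\vee\log n},
$$
and define
$$
\phi_1=\mathbf 1\Bigl\{\max_\sigma|G\cap\sigma(L)|\ge\mu+t\Bigr\},\qquad
\phi_2=\mathbf 1\{\lambda_2(A)\ge12s\}.
$$
The first is exactly the maximum likelihood test of [CLR]. The second is their spectral test, with the unspecified constant set to $12$.

**Theorem B (detection).** Let $k<n-1$.

1. We have $P_0(\phi_1=1)\le1/n$. If
$$(1-2r)\varepsilon\ge6\left(\sqrt{\frac{\log n}{n}}\vee\frac{\log n}{k}\right),$$
then $P_\sigma(\phi_1=0)\le7/\Lambda$ for every $\sigma$.

2. We have $P_0(\phi_2=1)\le8/n$. If
$$(1-r)^2\varepsilon\ge14\left(\frac1{\sqrt k}\vee\frac{\sqrt{\log n}}{k}\right),$$
then $P_\sigma(\phi_2=0)\le2/s^2$ for every $\sigma$.

3. Under the condition in part 2, a randomized algorithm with $O(n^2\log n)$ arithmetic operations agrees with $\phi_2$ with probability $1-o(1)$, under $P_0$ and under every $P_\sigma$.

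These are the hard and easy boundaries of Theorem 2 of [CLR]. Section 5 deduces the original statements. It also shows that they fail as printed in certain degenerate ranges, which any proof must exclude.

### Previous proofs and what is new

**Impossibility.** The proof in [CLR] computes a Kullback–Leibler divergence, estimates it in two regimes, and invokes a Fano-type lemma.

Ding, Wu, Xu and Yang [DWXY] identified swaps of adjacent vertices as the obstruction to exact recovery. In a slightly different parametrization, they found the threshold $\beta\asymp n^{-1/2}$ for $4\le k\le n^{o(1)}$. Their converse assumes $k<n/6$ in our notation and uses a large-deviation lower bound. Its stated conclusion is that the error does not vanish. Hou and Liu [HL] prove strong converses for general sparse planted graphs through a Rényi version of Fano's inequality.

We use the swaps of [DWXY], but first reveal $H$. The posterior then becomes uniform, as in planted subgraph models (see [MNSSZ]), and the problem reduces to one binomial expectation. This removes all likelihood estimates and gives an explicit bound for every $k$.

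**Detection.** The hard step is the bound $\|A-\mathbb EA\|=O(s)$. The proof in [CLR] combines symmetrization, Gaussian comparison, a maximum-degree estimate, Talagrand's inequality, and the theorem of Bandeira and van Handel [BvH]. That theorem in turn uses a comparison of closed walks, Slepian's lemma and Gaussian concentration. For $k\gtrsim\log n$, Feige and Ofek [FO] give another route through nets and discrepancy.

A more recent method treats a random matrix as a multiplication operator on low-degree polynomials and bounds its creation and annihilation parts. See Heidary [He] and Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW]. Section 3 belongs to this method, and I claim novelty neither for the method nor for the order of the norm bound.

The simplification here is to work directly with the quadratic form for Bernoulli edges. The main estimate then becomes a weighted Cauchy–Schwarz inequality together with the fact that the degrees of a graph sum to twice its number of edges. We also need no norm bound for the full matrix under the alternative, where a variance calculation for a $2\times2$ matrix suffices.

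Part 1 of Theorem B was already elementary. We keep the union bound of [CLR] and include the proof for completeness.

## 2. Proof of Theorem A

Draw $\sigma$ uniformly from $S_{n-1}$ and reveal both $H$ and $G'$. Given $\sigma$, the probability of this pair is
$$
\mathbf 1\{H\subseteq\sigma(L)\}\;\varepsilon^{|H|}\beta^{nk/2-|H|}\;\mathbb P(G').
$$
Only the indicator depends on $\sigma$. So, given $(H,G')$, the permutation is uniform among the $N$ *compatible* permutations, those with $H\subseteq\sigma(L)$. Every selector therefore succeeds with probability at most $\mathbb E[1/N]$. By relabelling, we may compute this expectation with $\sigma=\mathrm{id}$.

The identity and the reflection $j\mapsto-j$ are always compatible. Hence $N\ge2$, which gives the bound $1/2$.

Now let $\beta>0$, and consider the $n$ distinct edges $e_j=\{j,j+h\}$. For $1\le i\le n-2$, the transposition $(i\ \ i+1)$ maps every edge of $L$ into $L$, except possibly the two edges $e_{i-h}$ and $e_{i+1}$. It is therefore compatible whenever both are erased, which has probability $\beta^2$.

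Each pair $\{e_{i-h},e_{i+1}\}$ shares an edge with at most two other such pairs. We can thus greedily choose $a\ge(n-2)/3$ disjoint pairs. It follows that $N\ge1+Y$ with $Y\sim\mathrm{Bin}(a,\beta^2)$, and
$$
\mathbb E\frac1N\le\int_0^1\mathbb E x^Y\,dx
=\int_0^1(1-\beta^2+\beta^2x)^a\,dx
\le\frac1{(a+1)\beta^2}\le\frac3{n\beta^2}.\qquad\blacksquare
$$

## 3. The moments of the noise

Let $J$ be the all-ones matrix, and put $Z=A-r(J-I)$ and $\gamma=\sqrt{r(1-r)}$. We assume $r<1$.

**Lemma.** Under $P_0$, for every integer $m\ge1$,
$$
\mathbb E\operatorname{tr}Z^{2m}\le n\rho^{2m},
\qquad\text{where }\rho=2\gamma\sqrt{n-1+2m}+\sqrt{2m}.
$$

**Proof.** For a set $S$ of edges of the complete graph, put $\chi_S=\prod_{e\in S}(Z_e/\gamma)$. The $Z_e$ are independent, with first three moments $0$, $\gamma^2$ and $(1-2r)\gamma^2$. Hence the $\chi_S$ form an orthonormal basis for the functions of $G$, and
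$$
\mathbb E[\chi_SZ_e\chi_T]=
\begin{cases}
\gamma&\text{if }S\triangle T=\{e\},\\
1-2r&\text{if }S=T\ni e,\\
0&\text{otherwise.}
\end{cases}\tag{2}
$$
Let $V_j$ be the space of random vectors $f\in\mathbb R^n$ with coordinates $f_v=\sum_{|S|\le j}f(v,S)\chi_S$. Give it the norm
$$\|f\|^2=\mathbb E|f|^2=\sum_{v,S}f(v,S)^2.$$
By (2), multiplication by $Z$ maps $V_j$ into $V_{j+1}$. For $f\in V_m$, (2) also gives
$$
\mathbb E[f^{\mathsf T}Zf]
=2\gamma\underbrace{\sum_{vw\notin S}f(v,S)\,f(w,S+vw)}_{\Sigma_1}
+(1-2r)\underbrace{\sum_{vw\in S}f(v,S)\,f(w,S)}_{\Sigma_2}.
$$
Both sums run over triples $(v,w,S)$ with $v\ne w$. Here $S+vw$ is $S$ with the edge $vw$ added, and $f(v,S)=0$ when $|S|>m$.

*The first sum.* Give each triple the weight $d=1+\deg_S(w)=\deg_{S+vw}(w)$. By Cauchy–Schwarz,
$$
\Sigma_1^2\le\Bigl(\sum_{vw\notin S}d\,f(v,S)^2\Bigr)\Bigl(\sum_{vw\notin S}\frac{f(w,S+vw)^2}{d}\Bigr).
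$$
In the first factor, the coefficient of $f(v,S)^2$ is at most $\sum_{w\ne v}(1+\deg_S(w))\le n-1+2|S|$. In the second, $f(w,T)^2$ appears $\deg_T(w)$ times, each time divided by $\deg_T(w)$. Thus $|\Sigma_1|\le\sqrt{n-1+2m}\,\|f\|^2$.

*The second sum.* A fixed $S$ contributes $2|S|$ terms. By Cauchy–Schwarz, their sum has absolute value at most
$$
\sqrt{2|S|}\,\Bigl(\sum_{v,w}f(v,S)^2f(w,S)^2\Bigr)^{1/2}=\sqrt{2|S|}\sum_vf(v,S)^2.
$$
Thus $|\Sigma_2|\le\sqrt{2m}\,\|f\|^2$.

So the symmetric bilinear form $\mathbb E[g^{\mathsf T}Zf]$ on $V_m$ has all its eigenvalues in $[-\rho,\rho]$, and is bounded by $\rho\|g\|\|f\|$. For $f\in V_{m-1}$, taking $g=Zf$ gives $\|Zf\|\le\rho\|f\|$. Apply this $m$ times, starting from a coordinate vector $\delta_v\in V_0$, to get $\mathbb E|Z^m\delta_v|^2\le\rho^{2m}$. Now sum over $v$. $\blacksquare$

## 4. Proof of Theorem B

Both tests are invariant under relabelling, so under the alternative we take $\sigma=\mathrm{id}$.

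### Part 1: the likelihood test

*Null.* Each $X=|G\cap\sigma(L)|$ is binomial with mean $\mu$. Bernstein's inequality gives $P_0(X\ge\mu+t)\le e^{-\Lambda}=1/n!$. Explicitly, this is Markov's inequality applied with
$$
\log\mathbb Ee^{\lambda(X-\mu)}\le\mu(e^\lambda-1-\lambda)\le\frac{\mu\lambda^2}{2(1-\lambda/3)},
\qquad\frac1\lambda=\sqrt{\frac{\mu}{2\Lambda}}+\frac13.
$$
A union bound over $S_{n-1}$ gives $P_0(\phi_1=1)\le1/n$.

*Alternative.* Now $X=|G\cap L|$ is binomial with mean $\mu+\Delta$, where $\Delta=(p-r)nk/2$. Since $\Lambda\le(n-1)\log n$, we have $t\le k\sqrt{n\log n}+\frac13n\log n$. The hypothesis and (1) then give $\Delta\ge2t$. By Chebyshev's inequality,
$$
P_{\mathrm{id}}(X<\mu+t)\le\frac{4(\mu+\Delta)}{\Delta^2}
\le\frac{\mu}{t^2}+\frac2t\le\frac1{2\Lambda}+\frac6\Lambda\le\frac7\Lambda.
$$

### Part 2: the spectral test

*Null.* For $x\perp\mathbf 1$ we have $x^{\mathsf T}Ax=x^{\mathsf T}Zx-r|x|^2$. By the min–max principle, every graph satisfies
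$$\lambda_2(A)\le\|Z\|_{\mathrm{op}}. \tag{3}$$
Take $m=\lfloor\log n\rfloor$. Then $2m\le n-1$, so $\rho\le2\sqrt{2k}+\sqrt{2\log n}\le3\sqrt2\,s$. The Lemma gives
$$
\frac{\mathbb E\operatorname{tr}Z^{2m}}{(12s)^{2m}}\le n\,8^{-m}\le\frac8n. \tag{4}
$$
By (3) and Markov's inequality, $P_0(\phi_2=1)\le8/n$.

*Alternative.* Let $B$ be the adjacency matrix of $L$, so that
$$\mathbb EA=(p-q)(B+I)+qJ-pI.$$
Let $Q$ be the $n\times2$ matrix with rows $u_j^{\mathsf T}=\sqrt{2/n}\,\bigl(\cos\frac{2\pi j}n,\ \sin\frac{2\pi j}n\bigr)$. Its columns are orthonormal, $JQ=0$, and $(B+I)Q=DQ$, where
$$
D=\sum_{|j|\le h}\cos\frac{2\pi j}{n}=\frac{\sin(\pi(k+1)/n)}{\sin(\pi/n)}
\ge(k+1)\Bigl(1-\frac{k+1}n\Bigr)\ge k(1-r).
$$
Here we used $\pi x(1-x)\le\sin\pi x\le\pi x$ on $[0,1]$.

Consequently $Q^{\mathsf T}AQ=\theta I+M$. By (1) and the hypothesis,
$$\theta=(p-q)D-p\ge(1-r)^2\varepsilon k-1\ge13s,$$
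and
$$M=\sum_{i<j}(A_{ij}-\mathbb EA_{ij})(u_iu_j^{\mathsf T}+u_ju_i^{\mathsf T}).$$
The summands of $M$ are independent and centred, so its Frobenius norm satisfies
$$\mathbb E\|M\|_F^2\le\binom n2\cdot\frac14\cdot\Bigl(\frac4n\Bigr)^2\le2.$$
The min–max principle gives $\lambda_2(A)\ge\theta-\|M\|_F$. This is at least $12s$ unless $\|M\|_F>s$, which has probability at most $2/s^2$.

### Part 3: running time

We use the power method. Draw a standard Gaussian vector $g\in\mathbb R^n$ and compute $Z^mg$ by $m=\lfloor\log n\rfloor$ matrix–vector products. Output $1$ if
$$|Z^mg|^2\ge(12s)^{2m}/\sqrt n,$$
and $0$ otherwise.

Under $P_0$ we have $\mathbb E|Z^mg|^2=\mathbb E\operatorname{tr}Z^{2m}$. By (4), the output is $1$ with probability at most $8/\sqrt n$.

If $\phi_2=1$, then (3) gives a unit eigenvector $u$ of $Z$ with $|Z^mg|\ge(12s)^m|u^{\mathsf T}g|$. The output is then $0$ with probability at most $\mathbb P(|u^{\mathsf T}g|<n^{-1/4})\le n^{-1/4}$. Together with part 2, this proves the claim. $\blacksquare$

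## 5. Deduction of the original statements

### Theorem 1 of [CLR]

Put $\ell=\log(n\log n/k^2)$. The theorem concerns the error
$$\max\Bigl\{P_0(\phi\ne0),\ \frac1{(n-1)!}\sum_\sigma P_\sigma(\phi\ne\sigma)\Bigr\}.$$
For fixed $0<\alpha<1/8$, it asserts that the error is asymptotically at least $1-2\alpha$ if
$$
\varepsilon\le C_\alpha\sqrt{\frac{\log n}n}\qquad\text{or}\qquad\varepsilon\le C'_\alpha\frac{\log n}{k\ell}.
$$
Take $C_\alpha=C_\alpha'=1/2$. The first condition forces $\beta\ge1/2$. The second is empty if $\ell<0$, and forces $\beta\ge1/2$ if $k\ell\ge\log n$. Whenever $\beta\ge1/2$, Theorem A gives error at least $1-12/n$.

The theorem also asserts that the error cannot vanish when $\varepsilon=o\bigl(\sqrt{(\log n)/n}\vee(\log n)/k\bigr)$. This follows from the bound $1/2$ in Theorem A, which holds for all parameters.

There remains the window $0\le k\ell<\log n$ in the second condition. Since $k\le n^{1/4}$ implies $k\ell\ge\log n$, this window forces $\ell\to0$, that is, $k^2\sim n\log n$. It lies outside the range $k=O(\sqrt n)$ in which [CLR] derive that condition.

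In this window the printed statement is false. For each large even $k$, take the least $n$ with $n\log n>k^2$. Then $0<\ell=O(1/n)$, so the condition eventually allows $\beta=0$, whatever the value of $C'_\alpha>0$. When $\beta=0$, adjacent vertices at ring distance $j$ have $k-1-j$ common neighbours, so $G$ determines $\sigma$ up to reflection. Under $P_0$, the graph has exactly $nk/2$ edges with probability $o(1)$. The minimax error therefore tends to $1/2<1-2\alpha$.

### Theorem 2 of [CLR]

The theorem asserts vanishing error for $\phi_1$ when $\varepsilon\ge C\bigl(\sqrt{(\log n)/n}\vee(\log n)/k\bigr)$. It asserts the same for $\phi_2$, in time nearly linear in $n^2$, when $\varepsilon\ge Cs/k$. Here $C$ is a sufficiently large constant.

Theorem B gives the first assertion whenever $\limsup r<1/2$, and the second whenever $\limsup r<1$. In particular, $C=15$ works for all $k=o(n)$, which includes the whole phase diagram of [CLR].

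The printed statement omits these density restrictions, but neither can be dropped.

- If $r\ge1/(1+\beta)$, then $p,q\le r$ by (1). Since $\phi_1$ is increasing in $G$, we get $P_\sigma(\phi_1=1)\le P_0(\phi_1=1)\le1/n$. This can occur with $\varepsilon=n^{-1/4}$ and $r\to1/2$.
- If $r=1$ and $\beta=0$, both models give the complete graph.

The weaker assertion that *some* test succeeds above the hard boundary does hold whenever $\limsup r<1$. For $r\le1/3$, use $\phi_1$. For $r>1/3$ and $\beta\le1/2$, use $\phi_2$. In the remaining case, count edges. The expected counts under the two hypotheses differ by $nk\varepsilon q/2$, which is of order $\varepsilon n^2\gg n$, while both standard deviations are at most $n$. Chebyshev's inequality finishes the proof.

The reconstruction algorithms in Lemmas 3 and 4 of [CLR] are separate from its two theorems and are not treated here.
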